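\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\cc{{\mathfrak c}}
\def\om{\omega}
\def\ka{\kappa}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\su{\subseteq}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\rec{{\mathcal R}}
\def\res{\mathord{\upharpoonright}}
\def\rk{{\rm rk}}
\def\cf{{\rm cf}}
\def\dom{{\rm dom}}
\def\Sig#1{{\bf\Sigma}^0_{#1}}
\def\Pii#1{{\bf\Pi}^0_{#1}}
\def\Del#1{{\bf\Delta}^0_{#1}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\begin{center}
{\large Universal Functions and the Difference Hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

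{\small \tableofcontents}

\begin{center} Abstract \end{center}

A function $F(x,y)$ on the reals is universal if every function of two
real variables has the form $F(g(x),h(y))$. We show that each class
$D_\eta(\Sig\alpha)$ of the difference hierarchy, for $2\le\alpha<\om_1$
and $1\le\eta<\om_1$, is consistently the exact complexity of the simplest
universal function. In particular, there can be a universal function of
Baire class $\alpha$ and none of level $\alpha$. Each of these complexities
is compatible with $2^{<\cc}>\cc$. For example, we can have $\cc=\om_2$ and
$2^{\om_1}=\om_3$ while every subset of the plane belongs to the
$\sigma$-algebra generated by the abstract rectangles. This answers two
questions of Larson, Miller, Stepr\=ans and Weiss.

\section{Introduction}

\begin{define}
We call $F:X\times X\to Y$ universal if each $H:X\times X\to Y$ can be
written as
$$H(x,y)=F(g(x),h(y))$$
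for some $g,h:X\to X$. If $Y=X$ we speak of a universal function on $X$.
When $X$ is not mentioned it is $2^\om$.
\end{define}

Problem 132 of the Scottish Book, due to Sierpi\'nski, asks for a Borel
universal function. Larson, Miller, Stepr\=ans and Weiss
\cite[Theorem 2.4]{lmsw} connected this problem with the abstract
rectangles.\footnote{Numbered references to \cite{lmsw} are to the 2012
version. Of the expanded journal version I have seen only the abstract and
table of contents.} Assuming $2^{<\cc}=\cc$, they proved that a Borel
universal function exists exactly when the rectangles generate all subsets
of the plane. They also proved that it can be chosen of level $\alpha$,
meaning that its coordinates are $\Sig\alpha$, exactly when $\alpha$ steps
of generation suffice. Together with Miller's models \cite{miller}, this
shows that the least level of a universal function can be prescribed.

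They asked two questions about the limits of this theorem. Does a universal
function of Baire class $\alpha$ give one of level $\alpha$
\cite[Question 2.6]{lmsw}? Can there be a universal function, or even a
Borel one, when $2^{<\cc}>\cc$ \cite[Question 5.6]{lmsw}? The nearest
results I know on the second question are of two kinds. By a theorem of
Rothberger \cite{roth} (see \cite{millerrect}), the rectangles do not
generate every set if $\cc=\om_2$ and $2^{\om_1}=\aleph_{\om_2}$. On the
other hand, universal graphs and colourings can exist where instances of GCH
fail; see Shelah \cite{shelah}, Mekler \cite{mekler}, and Shelah and
Stepr\=ans \cite{ss}. Those results carry no definability requirement.

In section \ref{borel} we state the main result, Theorem \ref{main}. It
refines the hierarchy of levels to the full difference hierarchy, and
realizes each class both with and without $2^{<\cc}=\cc$. So the answer to
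the first question is consistently no, for every $\alpha\ge2$, and the
answer to the second is yes.

In section \ref{prescribed} we give a ccc forcing which turns an abstract
universal function into a Borel one of prescribed complexity.

In section \ref{abstract} we build the ground models, using methods of
Baumgartner and Shelah, and finish the proof.

\section{Borel Universal Functions}\label{borel}

\begin{define}
A set $A\su X\times X$ reduces to $B\su2^\om\times2^\om$ if there are
$g,h:X\to2^\om$ with $A=\{(x,y):(g(x),h(y))\in B\}$. We call $B$ a
universal set if every subset of $2^\om\times2^\om$ reduces to it. For a
pointclass $\Gamma$, a $\Gamma$-function is an
$F:2^\om\times2^\om\to2^\om$ such that each set $\{(x,y):F(x,y)(n)=1\}$ is
in $\Gamma$.
\end{define}

As in \cite{lmsw}, the functions of level $\alpha$ are the
$\Sig\alpha$-functions, and those of Baire class $\alpha$ are the
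$\Del{\alpha+1}$-functions.

If $\Gamma$ is closed under continuous preimages, then there is a universal
$\Gamma$-function iff $\Gamma$ contains a universal set. In one direction
take a coordinate of the function. In the other, given a universal set $B$,
identify $2^\om$ with $(2^\om)^\om$ and put $F(x,y)(n)=1$ iff
$(x_n,y_n)\in B$.

\begin{define}
Let $1\le\eta<\om_1$. For $\iota\le\eta$ put $\ep(\iota)=1$ if $\iota$ and
$\eta$ have opposite parity, and $\ep(\iota)=0$ otherwise. The index
function of an increasing sequence of sets $(S_\iota:\iota<\eta)$ is
$$r(z)=\min(\{\iota<\eta:z\in S_\iota\}\cup\{\eta\}).$$
The class $D_\eta(\Sig\alpha)$ consists of the sets $\{z:\ep(r(z))=1\}$
obtained in this way from $\Sig\alpha$ sets $S_\iota$. We write
$\Delta(\Gamma)$ for the class of sets in $\Gamma$ whose complements are
also in $\Gamma$.
\end{define}

So $D_1(\Sig\alpha)=\Sig\alpha$, and $D_2(\Sig\alpha)$ consists of the
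differences of two $\Sig\alpha$ sets. By the Hausdorff--Kuratowski theorem
the union of these classes over $\eta$ is $\Del{\alpha+1}$
\cite[22.27]{kechris}.

\begin{theorem}\label{main}
Assume GCH. Let $\Gamma=D_\eta(\Sig\alpha)$, where $2\le\alpha<\om_1$ and
$1\le\eta<\om_1$. Let $\ka$ be regular and uncountable, let
$\la=\ka^{+n}\ge\om_2$ with $0\le n<\om$, and let $\theta$ be a cardinal
with $\cf(\theta)>\la$. Then in some cofinality preserving forcing
extension:
\begin{enumerate}
\item $\cc=2^{<\ka}=\la$ and $2^\ka=\theta$;
\item there is a universal $\Gamma$-function;
\item there is no universal $\Delta(\Gamma)$-function.
\end{enumerate}
\end{theorem}

If $n=0$, then $2^{<\cc}=\cc$ and $\cc$ is any regular cardinal above
$\om_1$. If $n>0$, then $2^{<\cc}>\cc$.

\begin{cor}\label{cor}
Let $2\le\alpha<\om_1$. Each of the following is consistent with
$\cc=2^{\om_1}=\om_2$, and also with $\cc=\om_2$ and $2^{\om_1}=\om_3$.
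\begin{enumerate}
\item There is a universal function of level $\alpha$, and none of Baire
class less than $\alpha$.
\item There is a universal function of Baire class $\alpha$, and none of
level $\alpha$.
\end{enumerate}
\end{cor}
\proof
Take $\la=\om_2$ and $\theta=\om_3$, with $\ka=\om_2$ or $\ka=\om_1$. For
(1) take $\eta=1$. For (2) take $\eta=2$, so that
$\Sig\alpha\su\Delta(\Gamma)$ and $\Gamma\su\Del{\alpha+1}$.
\qed

The next two propositions put the theorem in context. They are elementary,
and I claim no priority for them. Let $\rec$ be the family of all
$A\times B$ with $A,B\su2^\om$. The classes $\Sig\alpha(\rec)$ are built
like the Borel classes, with finite Boolean combinations of members of
$\rec$ in place of clopen sets.

\begin{prop}\label{rect}
In ZFC, for $1\le\alpha<\om_1$, a universal function of level $\alpha$
exists iff every subset of the plane is $\Sig\alpha(\rec)$. A Borel
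universal function exists iff $\rec$ generates the power set of the plane
as a $\sigma$-algebra.
\end{prop}
\proof
A set is $\Sig\alpha(\rec)$ iff it reduces to a $\Sig\alpha$ set. Indeed,
preimages of rectangles are rectangles, and a set built from rectangles
$A_n\times B_n$ is reduced by the maps $g(x)=(\chi_{A_n}(x))_n$ and
$h(y)=(\chi_{B_n}(y))_n$. Take a $\Sig\alpha$ set $W\su(2^\om)^3$ whose
sections $W_w$ are all the $\Sig\alpha$ subsets of the plane. Every $W_w$
reduces to the single set $\{(\langle w,x\rangle,y):(w,x,y)\in W\}$, where
$\langle\cdot,\cdot\rangle$ is a pairing homeomorphism. This proves the
first assertion.

For the second we need the fact, due to Bing, Bledsoe and Mauldin
\cite{bbm}, that if all sets are generated then one countable level
suffices. Otherwise choose $A_\alpha\notin\Sig\alpha(\rec)$ for each
$\alpha<\om_1$ and put copies of them on disjoint squares. Their union lies
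at no level.
\qed

Thus the hypothesis $2^{<\cc}=\cc$ can be dropped from
\cite[Theorem 2.4]{lmsw}, and Corollary \ref{cor} shows that it does not
follow from the two equivalent statements. In the models for Corollary
\ref{cor}(2), every subset of the plane is a difference of two
$\Sig\alpha(\rec)$ sets, but not every subset is $\Sig\alpha(\rec)$.

The second part of the next proposition is Rothberger's obstruction
\cite{roth} in abstract form.

\begin{prop}\label{necessary}
Suppose there is a universal function $F$ on an infinite cardinal $\la$.
Then $\la$ is regular. If $\ka\le\la<2^\ka$, then $\cf(2^\ka)>\la$.
\end{prop}
\proof
Suppose $\nu=\cf(\la)<\la$, and let $(\la_j:j<\nu)$ increase to $\la$.
Choose $s_j\in\la\setminus F[\la_j\times\la_j]$ and injections
$e_\zeta:\zeta\to\nu$ for $\zeta<\nu^+$. By universality there are $g,h$
with $F(g(\xi),h(\zeta))=s_{e_\zeta(\xi)}$ for $\xi<\zeta<\nu^+$. For some
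$j$ there are $\nu^+$ many $\xi$ with $g(\xi)<\la_j$. Take $\zeta$ above
$\nu$ many of them, and increase $j$ so that $h(\zeta)<\la_j$. One of these
$\xi$ has $j'=e_\zeta(\xi)\ge j$. Then
$s_{j'}\in F[\la_{j'}\times\la_{j'}]$, a contradiction.

Now let $\theta=2^\ka>\la$, and list the maps from $\ka$ to $\la$ as
$(h_i:i<\theta)$. Suppose $\{\theta_\xi:\xi<\la\}$ is cofinal in $\theta$.
For each $\xi$ choose $H(\xi,\cdot):\ka\to2$ different from all the
functions $F(u,h_i(\cdot))$ with $u<\la$ and $i<\theta_\xi$. No $h_i$ can
be used to represent $H$.
\qed

So for $2\le m<\om$, if $\cc=\om_m$ and there is a universal function, then
$2^{\om_1}$ either equals $\cc$ or has cofinality greater than $\cc$.
Theorem \ref{main} realizes every such value, with every class $\Gamma$.

\begin{ques}
Which other Borel Wadge classes can take the place of $\Gamma$ in Theorem
\ref{main}?
\end{ques}

\section{Universal Functions of Prescribed Complexity}\label{prescribed}

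The lower bound will come from a colouring of the kind studied by Galvin
\cite{galvin} and Shelah.

\begin{define}
A colouring $N:[\la]^2\to\om$ is $\mu$-strong if the following holds.
Whenever $u_\xi:\om\to\la$, for $\xi<\mu$, are injections with pairwise
disjoint ranges and $f:\om\times\om\to\om$, there are $\xi<\zeta$ with
$$N(\{u_\xi(m),u_\zeta(n)\})=f(m,n)\mbox{ for all }m,n.$$
\end{define}

By transposing $f$ we can also get this equation with $\xi>\zeta$.

\begin{theorem}\label{ccc}
Let $\Gamma$ be as in Theorem \ref{main}. Suppose that $\tau$ and $\la$ are
infinite cardinals with $\tau^\om=\tau<\la=\la^\om$, and that $\la$ carries
a universal function and a $\tau^+$-strong colouring. Then a ccc poset of
size $\la$ forces that $\cc=\la$, that $\Gamma$ contains a universal set,
and that the order relation of $\tau^+$ reduces to no set in
$\Delta(\Gamma)$.
\end{theorem}

The proof takes up this section. The conditions and the rank argument are
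modelled on Miller's $\alpha$-forcing \cite{miller} and Steel's tagged trees
\cite{steel}. The use of isomorphic names against a well-ordering goes back
to Kunen \cite{kunen}. There are two further ingredients. The abstract
universal function lets one poset of size $\la$ code all of its own $2^\la$
names for relations. The strong colouring confines each pair of points to
two adjacent layers of a difference set.

\subsection*{The forcing}

Fix a countable forest with a rank function into $\alpha$, as follows. Nodes
of rank $0$ are leaves. A node of rank $\beta+1$ has infinitely many
children, all of rank $\beta$. The children of a node of limit rank $\beta$
have positive ranks, forming a strictly increasing $\om$-sequence with limit
$\beta$. The roots are $t_{\iota,k}$ for $\iota<\eta$ and $k<\om$. If
$\alpha=\beta+1$, they all have rank $\beta$. If $\alpha$ is a limit, list
them in type $\om$ and give them positive ranks increasing to $\alpha$.

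For $\beta<\alpha$ only finitely many roots have rank less than $\beta$. For
$\beta<\rk(t)$ only finitely many children of $t$ have rank less than
$\beta$.

Identify the set of leaves with $\om$. For a leaf $\ell$ let
$$C_\ell=\{(x,y)\in2^\om\times2^\om:x(\ell)=y(\ell)=1\}.$$
For any other node $t$ let $C_t$ be the complement of the union of the
$C_s$ over the children $s$ of $t$. Then $C_t$ is symmetric and
$\Pii{\rk(t)}$. Let $r$ be the index function of the $\Sig\alpha$ sets
$\bigcup\{C_{t_{\iota',k}}:\iota'\le\iota,\ k<\om\}$, for $\iota<\eta$. Our
universal set will be
$$U=\{z:\ep(r(z))=1\}\in\Gamma.$$

We add reals $x_u$ for $u<\la$. There are two kinds of {\em atoms}.
\begin{itemize}
\item $(u,\ell,j)$, where $u<\la$, $\ell$ is a leaf and $j<2$. It has
support $\{u\}$ and rank $0$, and is to mean $x_u(\ell)=j$.
\item $(e,t)$, where $e=\{u,v\}\in[\la]^2$ and $t$ is not a leaf. It has
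support $e$ and rank $\rk(t)$, and is to mean $(x_u,x_v)\in C_t$. It is a
{\em root atom} if $t$ is a root.
\end{itemize}
The support of a set $p$ of atoms is the union of their supports, and
$p\res a$ is the set of atoms in $p$ whose support is contained in $a$. A
{\em clash} is a set of one of the forms
$$\{(u,\ell,0),(u,\ell,1)\},\qquad\{(e,t),(e,s)\},\qquad
\{(e,t),(u,\ell,1),(v,\ell,1)\},$$
where in the second $s$ is a child of $t$, and in the third $\ell$ is a
child of $t$ and $e=\{u,v\}$.

Say that $p$ {\em asserts} $s$ at $e=\{u,v\}$ if $(e,s)\in p$, or if $s$ is
a leaf and both $(u,s,1)$ and $(v,s,1)$ are in $p$. Say that $p$
{\em settles} the atom $(e,t)$ if it asserts $t$ or a child of $t$ at $e$.

Regard the strong colouring as having values in $\eta\times\om$, and write
$N(e)=(\iota_e,k_e)$. Let $Z$ be the set of pairs of countable families of
finite sets of atoms. Since $|Z|=\la$, there is a universal
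$F:\la\times\la\to Z$. For $e\in[\la]^2$ define $D_e=(D^0_e,D^1_e)$ to be
$F(u,v)$ if $e=\{2u,2v+1\}$, and $(\emptyset,\emptyset)$ if $e$ is not of
this form. Then every map from $\la\times\la$ to $Z$ has the form
\begin{equation}\label{univD}
(\xi,\zeta)\mapsto D_{\{g(\xi),h(\zeta)\}}
\end{equation}
for some $g,h:\la\to\la$ with disjoint ranges.

\begin{define}
A set $p$ permits the root atom $(e,t_{\iota,k})$ if $k\ge k_e$ and either
\begin{itemize}
\item $\iota>\iota_e$, or
\item $\iota=\iota_e$ and some member of $D_e^{\ep(\iota)}$ is a subset of
$p$.
\end{itemize}
The poset $\PP$ consists of the finite sets of atoms which contain no clash
and permit all their root atoms. It is ordered by reverse inclusion.
\end{define}

Permission passes to supersets. Hence two conditions are compatible iff
their union contains no clash, and then the union is a condition.

\begin{lemma}\label{upper}
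$\PP$ is ccc, and it forces that $\cc=\la$ and that $U$ is universal.
\end{lemma}
\proof
Among uncountably many conditions, the $\Delta$-system lemma gives two, $p$
and $q$, with $p\res a=q\res a$, where $a$ is the intersection of their
supports. Every clash has an atom whose support includes those of its other
atoms. So a clash in $p\cup q$ would lie in $p$ or in $q$. Thus $\PP$ is
ccc.

Suppose $p$ is a condition and the atom $(e,t)$ is not in $p$. Choose a
child $s$ of $t$ such that neither $s$ nor any child of $s$ occurs in $p$.
Adding the one or two atoms which assert $s$ at $e$ creates no clash. Hence:

\medskip
$(*)$ Any atom $(e,t)$ can be settled by adding only non-root atoms of rank
less than $\rk(t)$ with support contained in $e$.

\medskip
Let $G$ be generic, and put $x_u(\ell)=1$ iff $(u,\ell,1)\in\bigcup G$. By
$(*)$ and the absence of clashes, $\bigcup G$ asserts a non-leaf $t$ at $e$
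iff it asserts no child of $t$ at $e$. By induction on rank,
$(x_u,x_v)\in C_t$ iff $\bigcup G$ asserts $t$ at $e=\{u,v\}$.

A root atom permitted by $p$ can be added to $p$ provided that no child of
that root occurs in $p$. So by density
\begin{equation}\label{index}
r(x_u,x_v)=
\begin{cases}
\iota_e&\text{if some member of $D_e^{\ep(\iota_e)}$ is a subset of
$\bigcup G$,}\\
\iota_e+1&\text{otherwise.}
\end{cases}
\end{equation}

Let $\dot A$ name a set $A\su\la\times\la$. For each $(\xi,\zeta)$ choose a
maximal antichain $E^0_{\xi\zeta}\cup E^1_{\xi\zeta}$ such that the members
of $E^j_{\xi\zeta}$ force $\chi_{\dot A}(\xi,\zeta)=j$. By (\ref{univD})
there are $g,h$ with
$D_{\{g(\xi),h(\zeta)\}}=(E^0_{\xi\zeta},E^1_{\xi\zeta})$ for all
$\xi,\zeta$. For $e=\{g(\xi),h(\zeta)\}$, the first case of (\ref{index})
holds iff $\chi_A(\xi,\zeta)=\ep(\iota_e)$. So in both cases
$$\ep(r(x_{g(\xi)},x_{h(\zeta)}))=\chi_A(\xi,\zeta),$$
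and $A$ reduces to $U$. Taking $A$ to be equality shows $\cc\ge\la$.
Counting names shows $\cc\le\la$.
\qed

Call a finite set $p$ of atoms {\em saturated} if it contains $(u,\ell,0)$
or $(u,\ell,1)$ whenever $u$ is in its support and the leaf $\ell$ occurs in
it. Every condition can be saturated by adding atoms $(u,\ell,0)$.

\begin{lemma}\label{glue}
Suppose $p$ and $q$ contain no clash, $p$ is saturated, the support of $q$
is contained in $a$, and $p\res a\su q$. Then $p\cup q$ contains no clash.
\end{lemma}
\proof
A clash would contain an atom of $q\setminus p$, which is supported in $a$,
and an atom of $p\setminus q$, which is not. So it has the form
$\{(e,t),(u,\ell,1),(v,\ell,1)\}$ with $u\in a$ and $v\notin a$, and only
$(u,\ell,1)$ is outside $p$. By saturation $(u,\ell,0)\in p\res a\su q$.
This gives a clash in $q$.
\qed

Call $a\su\la$ {\em closed} if for every $e\in[a]^2$ all members of
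$D^0_e\cup D^1_e$ are supported in $a$. Every countable set is contained in
a countable closed set, and intersections of closed sets are closed. Let
$\PP_a$ be the set of conditions supported in $a$. If $a$ is closed, then
$p\res a\in\PP_a$ for every $p\in\PP$, and Lemma \ref{glue} shows that
$\PP_a$ is a complete suborder of $\PP$.

\subsection*{The lower bound}

Using a standard parametrization of $\Sig\alpha$, fix in the ground model
two increasing $\eta$-sequences of $\Sig\alpha$ subsets of $(2^\om)^3$ with
the following property in every extension: any two increasing
$\eta$-sequences of $\Sig\alpha$ subsets of the plane are their sections at
a single $w\in2^\om$. Let $r^0,r^1$ be their index functions, and let
$\rho=\min(r^0,r^1)$.

Suppose, for a contradiction, that in some extension by $\PP$ the order of
$\tau^+$ reduces to a set in $\Delta(\Gamma)$. Represent this set and its
complement by one parameter. We get names $\dot w,\dot x_\xi,\dot y_\xi$ for
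reals, where $\xi<\tau^+$, and a condition $p_0$ which forces:
\begin{enumerate}
\item[(i)] $\rho(\dot w,x,y)<\eta$ for all reals $x,y$;
\item[(ii)] for all $\xi,\zeta<\tau^+$,
$$\xi<\zeta\iff\ep(r^0(\dot w,\dot x_\xi,\dot y_\zeta))=1
\iff\ep(r^1(\dot w,\dot x_\xi,\dot y_\zeta))=0.$$
\end{enumerate}
From now on $\dot x_\xi$ denotes these names rather than the generic reals.
Each name is given by a sequence of maximal antichains, labelled with the
bits they decide.

Choose a countable closed set $a_\xi$ which supports $p_0$ and all
conditions used in $\dot w,\dot x_\xi,\dot y_\xi$, and which includes the
interval $[\om\xi,\om\xi+\om)$. Since $\tau^\om=\tau$, we may pass to a
subsequence of length $\tau^+$, reindex it in increasing order, and assume:
\begin{itemize}
\item The $a_\xi$ form a $\Delta$-system with root $a_*$, and
$a_\xi\setminus a_*$ is listed without repetition as $\{u_\xi(n):n<\om\}$.
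\item The bijection from $a_\xi$ to $a_\zeta$ which fixes $a_*$ pointwise
and sends $u_\xi(n)$ to $u_\zeta(n)$ preserves $N$ and $D$, and carries
$\dot x_\xi,\dot y_\xi$ to $\dot x_\zeta,\dot y_\zeta$.
\end{itemize}
For the second clause, note that there are at most $2^\om\le\tau$
isomorphism types. The root $a_*$ is closed, and it supports $p_0$ and
$\dot w$.

Let $b=a_0\cup a_1$ and $\dot z=(\dot w,\dot x_0,\dot y_1)$. Put
$e_{mn}=\{u_0(m),u_1(n)\}$, and call the atoms $(e_{mn},t)$ {\em cross
atoms}. Every other atom supported in $b$ is supported in $a_0$ or in $a_1$.

\begin{define}
For $\iota\le\eta$, the poset $\QQ_\iota$ consists of the finite sets $q$ of
atoms supported in $b$ such that $q$ contains no clash, $q\res a_0$ and
$q\res a_1$ are in $\PP$, and every cross root atom
$(e_{mn},t_{\iota',k})\in q$ has $\iota'\ge\iota$ and $k\ge m+n$. It is
ordered by reverse inclusion.
\end{define}

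These posets shrink as $\iota$ grows. For $\iota<\eta$, say that a pair
$(\xi,\zeta)$ of distinct ordinals has {\em type} $\iota$ if
$$N(\{u_\xi(m),u_\zeta(n)\})=(\iota,m+n)\mbox{ for all }m,n.$$
Since $N$ is strong, each type occurs both with $\xi<\zeta$ and with
$\xi>\zeta$.

For such a pair, rename the points of $\la$ by a permutation which fixes
$a_*$ pointwise and sends $u_\xi(m)$ to $u_0(m)$ and $u_\zeta(n)$ to
$u_1(n)$. This turns $\PP$ into an isomorphic poset $\PP^{\xi\zeta}$. It
fixes $p_0$ and turns $(\dot w,\dot x_\xi,\dot y_\zeta)$ into $\dot z$. If
the type is $\iota$, the definition of permission gives
\begin{equation}\label{sandwich}
\QQ_{\iota+1}\su\PP^{\xi\zeta},\qquad\mbox{and}\qquad
p\res b\in\QQ_\iota\mbox{ for all }p\in\PP^{\xi\zeta}.
\end{equation}

Call the posets $\QQ_\iota$ and $\PP^{\xi\zeta}$ {\em admissible}. Each
admissible $R$ has the following two properties.
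\begin{enumerate}
\item[(A)] $\PP_{a_0}$ and $\PP_{a_1}$ are complete suborders of $R$. In
particular $\dot z$ is an $R$-name for a point of $(2^\om)^3$.
\item[(B)] If $p\in R$ is saturated, $p\res b\su q\in\QQ_0$, and all cross
root atoms of $q$ belong to $p$, then $p\cup q\in R$.
\end{enumerate}
Property (B) follows from Lemma \ref{glue}, and we have already seen (A) for
$\PP^{\xi\zeta}$. For (A) in $\QQ_\iota$, let $p\in\QQ_\iota$ be saturated
and let $p\res a_0\su q\in\PP_{a_0}$. Then $p\cup q$ has no clash and no new
cross atom. Its restrictions to $a_0$ and $a_1$ are $q$ and
$(p\res a_1)\cup(q\res a_*)$, and both are in $\PP$. So
$p\cup q\in\QQ_\iota$. The argument for $a_1$ is symmetric.

\begin{define}
Let $1\le\beta<\alpha$. A condition $p$ in an admissible poset is
$\beta$-ready if it is saturated and settles every cross atom $(e_{mn},s)$
of rank less than $\beta$ for which either
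\begin{itemize}
\item $s$ is a root $t_{\iota,k}$ with $k\ge m+n$, or
\item $s$ is a child of a node $t$ with $\rk(t)>\beta$ and
$(e_{mn},t)\in p$.
\end{itemize}
For any $\gamma<\alpha$, let $p^{[\gamma]}$ be $p\res b$ with its cross
atoms of rank greater than $\gamma$ removed.
\end{define}

Only finitely many atoms have to be settled here; this is the reason for the
requirement $k\ge m+n$. The argument for $(*)$ works in every admissible
poset, and settles these atoms without adding any atom of rank greater than
$\beta$. We can then saturate. So the $\beta$-ready conditions are dense.

\begin{lemma}\label{transfer}
Let $R,R'$ be admissible, let $1\le\beta<\alpha$, and let $C\su(2^\om)^3$ be
a $\Pii\beta$ set coded in the ground model. Suppose $p\in R$ is
$\beta$-ready and $p^{[\beta]}\su p'\in R'$. If $p\Vdash_R\dot z\in C$, then
$p'\Vdash_{R'}\dot z\in C$.
\end{lemma}
\proof
We use induction on $\beta$, for all $R$ and $R'$ at once. Suppose the
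conclusion fails. If $\beta>1$, choose $1\le\gamma<\beta$, a ground model
$\Pii\gamma$ set $C'$ disjoint from $C$, and a $\gamma$-ready
$q'\supseteq p'$ in $R'$ which forces $\dot z\in C'$. If $\beta=1$, let
$\gamma=0$, and choose $q'\supseteq p'$ in $R'$ which includes enough
members of the antichains defining $\dot z$ to put $\dot z$ into a basic
clopen set $C'$ disjoint from $C$.

If $p$ settles a cross atom $(e,s)\in q'$ of rank less than $\beta$, then
$(e,s)\in p$. For otherwise $p$ asserts a child of $s$ at $e$. The atoms
which do so lie in $p^{[\beta]}\su q'$, giving a clash in $q'$.

Let $q^*=(p\res b)\cup(q')^{[\gamma]}$. Since $q'\res b\in\QQ_0$, readiness
implies that $p$ settles each cross root atom of $(q')^{[\gamma]}$. So all
cross root atoms of $q^*$ belong to $p$.

Suppose $q^*$ contains a clash. The clash is not contained in $q'$, so it
has a cross atom $(e,t)\in p$ with $\rk(t)>\beta$. Since $\rk(t)\ge2$, the
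clash has the form $\{(e,t),(e,s)\}$. It is not contained in $p$, so
$(e,s)\in(q')^{[\gamma]}\setminus p$. Then $\rk(s)\le\gamma<\beta$, and $s$
is a child of $t$. By readiness $p$ settles $(e,s)$, and hence
$(e,s)\in p$, a contradiction.

Also $q^*\res a_j=q'\res a_j\in\PP$ for $j<2$. So $q^*\in\QQ_0$, and by (B)
the set $q=p\cup q^*$ is in $R$. It includes $(q')^{[\gamma]}$, so it forces
$\dot z\in C'$. For $\gamma\ge1$ this is the induction hypothesis, with $R$
and $R'$ exchanged. For $\gamma=0$ it holds because the antichains defining
$\dot z$ use no cross atoms. But $q$ extends $p$, which forces
$\dot z\in C$.
\qed

A $\Sig\alpha$ set is a countable union of $\Pii\beta$ sets with
$1\le\beta<\alpha$. So the density of ready conditions gives the following.

\begin{cor}\label{sigma}
Let $S$ be a $\Sig\alpha$ set coded in the ground model, let $R$ be
admissible, and suppose $p\Vdash_R\dot z\in S$. Then $p$ has an extension
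$q\in R$ such that, in every admissible poset, each condition which includes
$q\res b$ forces $\dot z\in S$.
\end{cor}

\noindent Proof of Theorem \ref{ccc}

\noindent
By Lemma \ref{upper} it remains to refute (i) and (ii). For $\iota\le\eta$
let $\delta_\iota$ be the least ordinal $\delta$ such that some extension of
$p_0$ in $\QQ_\iota$ forces $\rho(\dot z)\le\delta$.

Statement (i) is ${\bf\Pi}^1_1$ in $\dot w$, and $\PP_{a_0}$ is a complete
suborder of both $\PP$ and $\QQ_\eta$. By absoluteness $p_0$ forces (i) in
$\QQ_\eta$, so $\delta_\eta<\eta$. If $\iota\le\iota'$, then
$\QQ_{\iota'}\su\QQ_\iota$, and Corollary \ref{sigma} gives
$\delta_\iota\le\delta_{\iota'}$.

We claim that $\delta_\iota<\delta_{\iota+1}$ for each $\iota<\eta$. Let
$\delta=\delta_{\iota+1}$. Choose $j<2$ and $q\supseteq p_0$ in
$\QQ_{\iota+1}$ forcing $r^j(\dot z)\le\delta$. By Corollary \ref{sigma} we
may assume that $q$ forces this in every admissible poset to which it
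belongs.

By (ii), the equation $r^j(\dot w,\dot x_\xi,\dot y_\zeta)=\delta$ is
possible for only one of the two orders $\xi<\zeta$ and $\xi>\zeta$, and
which one depends only on $j$ and $\delta$. Choose a pair $(\xi,\zeta)$ of
type $\iota$ in the other order. By (\ref{sandwich}) we have
$q\in\PP^{\xi\zeta}$. There $q$ forces both $r^j(\dot z)\le\delta$ and
$r^j(\dot z)\ne\delta$. So some $p\supseteq q$ in $\PP^{\xi\zeta}$ forces
$r^j(\dot z)\le\delta'$ for some $\delta'<\delta$. Extend $p$ as in
Corollary \ref{sigma}. Then $p\res b$ is in $\QQ_\iota$ by (\ref{sandwich}),
it includes $p_0$, and it forces $\rho(\dot z)\le\delta'$ in $\QQ_\iota$.
This proves the claim.

Thus $\iota\mapsto\delta_\iota$ is a strictly increasing map from $\eta+1$
into $\eta$, which is impossible.
\qed

\section{Abstract Universal Functions}\label{abstract}

If $\la^{<\la}=\la$, then there is a universal function on $\la$. This is
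the regular case of \cite[Theorem 5.1]{lmsw}; regularity is necessary by
Proposition \ref{necessary}. We also need such functions when
$2^{<\la}>\la$.

The first lemma below is Baumgartner's thinning argument \cite{baum}. The
second is a version of Shelah's construction of universal graphs from almost
disjoint families \cite{shelah}; see also Mekler \cite{mekler}. We give
proofs because we need $\ka$ colours together with a strong colouring.

In the three lemmas we assume that $\ka=\ka^{<\ka}$ is uncountable,
$\la>\ka$ is regular, and $\theta^\la=\theta$ is infinite. A poset is
{\em suitable} if it has size at most $\theta$, is $\ka^+$-cc, and has lower
bounds for descending sequences of length less than $\ka$. Suitable posets
preserve cofinalities and these assumptions. Let ${\rm A}(\nu)$ say that
there are sets $A_i\in[\la]^\la$, for $i<\theta$, with $|A_i\cap A_j|<\nu$
whenever $i\ne j$.

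\begin{lemma}\label{thin}
If ${\rm A}(\ka^+)$ holds, then a suitable poset forces ${\rm A}(\ka)$.
\end{lemma}
\proof
Let $(B_i:i<\theta)$ witness ${\rm A}(\ka^+)$. A condition is a subset $p$
of $\{(i,\gamma):\gamma\in B_i\}$ of size less than $\ka$. Write $p(i)$ for
its section at $i$. Let $q\le p$ if $q\supseteq p$ and
$q(i)\cap q(j)=p(i)\cap p(j)$ for all distinct $i,j\in\dom(p)$. Descending
sequences of length less than $\ka$ have their unions as lower bounds. By
density the sections of the generic set are unbounded in $\la$, and their
pairwise intersections have size less than $\ka$.

Given $\ka^+$ conditions, we may assume that their domains form a
$\Delta$-system with root $I$, and their ranges form one with root $J$. The
set
$$Y=J\cup\bigcup\{B_i\cap B_j:i,j\in I,\ i\ne j\}$$
has size at most $\ka$. So two of the conditions, $p$ and $q$, agree on
$I\times Y$.

Suppose $i,j\in\dom(p)$ are distinct, $(i,\gamma)\in q\setminus p$, and
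$(j,\gamma)\in p\cup q$. Then $i\in I$. If $(j,\gamma)\in p$, then
$\gamma\in J$. If $(j,\gamma)\in q$, then $j\in I$ and
$\gamma\in B_i\cap B_j$. In both cases $(i,\gamma)\in I\times Y$, a
contradiction. So $p\cup q\le p$, and likewise $p\cup q\le q$.
\qed

\begin{lemma}\label{colours}
If ${\rm A}(\ka)$ holds, then a suitable poset forces that there are a
universal $M:\la\times\la\to\ka$ and a $\ka^+$-strong colouring of
$[\la]^2$.
\end{lemma}
\proof
Let $(A_i:i<\theta)$ witness ${\rm A}(\ka)$. We add a function $c:X\to\ka$,
where $X$ is the disjoint union of $\theta\times\la$ and $[\la]^2$. The
{\em height} of $(i,\gamma)$ is $\gamma$, and the height of $e\in[\la]^2$ is
$\max e$. Let ${\mathcal F}$ be the set of partial functions from $X$ to
$\ka$ of size less than $\ka$. In this proof $p\res\delta$ is the
restriction of $p$ to the points of height less than $\delta$.

A {\em code} assigns to each $\xi<\zeta<\la$ a subset of
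${\mathcal F}\times\ka$ of size at most $\ka$. List all codes as
$(K_i:i<\theta)$. Since $\la>\ka$ is regular, we may shrink $A_i$ so that
its increasing enumeration $(a_i(\zeta):\zeta<\la)$ has this property: for
$\xi<\zeta$, all heights occurring in $K_i(\xi,\zeta)$ are less than
$a_i(\zeta)$.

For $\gamma=a_i(\xi)<\delta=a_i(\zeta)$, let $H_i(\gamma,\delta)$ be the
least $\nu$ such that $(d,\nu)\in K_i(\xi,\zeta)$ for some $d\su c$, or $0$
if there is none. This value depends only on $c\res\delta$.

By recursion on $\sigma\le\la$ we define posets $P_\sigma\su{\mathcal F}$,
ordered by reverse inclusion. The union of the generic filter of $P_\sigma$
is named $\dot c\res\sigma$. A function $p\in{\mathcal F}$ with
$p=p\res\sigma$ is in $P_\sigma$ if, for every $\delta<\sigma$, we have
$p\res\delta\in P_\delta$ and:

\medskip
$(\dagger)$ If $i\ne j$, $\delta\in A_i\cap A_j$, and $p(i,\delta)$ and
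$p(j,\delta)$ are defined and equal, then $p\res\delta$ forces in $P_\delta$
that for all $\gamma\in A_i\cap A_j\cap\delta$
$$\dot c(i,\gamma)=\dot c(j,\gamma)\ \rightarrow\
\dot H_i(\gamma,\delta)=\dot H_j(\gamma,\delta).$$

Let $P=P_\la$. An instance of $(\dagger)$ persists when $p\res\delta$ is
strengthened. So induction on height gives the following.
\begin{enumerate}
\item The union of a descending sequence of fewer than $\ka$ conditions is a
condition.
\item If $p\in P$ and $p\res\delta\su q\in P_\delta$, then $p\cup q\in P$.
\item A condition can be extended to any set of fewer than $\ka$ new points,
by using arbitrary values on $[\la]^2$ and distinct unused values on
$\theta\times\la$.
\end{enumerate}
In particular each $P_\delta$ is a complete suborder of $P$, and $c$ is
total.

Let $I_p$ be the set of $i$ such that some $(i,\gamma)$ is in $\dom(p)$.
Call $p$ {\em complete} if
\begin{enumerate}
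\item[(a)] $\{i\}\times(A_i\cap A_j)\su\dom(p)$ for all distinct
$i,j\in I_p$, and
\item[(b)] $p\res\delta$ decides $\dot H_i(\gamma,\delta)$ whenever
$\gamma<\delta$ are in $A_i$ and $(i,\gamma),(i,\delta)\in\dom(p)$.
\end{enumerate}
A condition gives rise to fewer than $\ka$ such demands, and by (1)--(3)
some extension meets them all. Repeating this $\om$ times shows that the
complete conditions are dense. For complete $p$ and $i,\gamma,\delta$ as in
(b), let
$$m_p\bigl((\gamma,p(i,\gamma)),(\delta,p(i,\delta))\bigr)$$
be the value decided for $\dot H_i(\gamma,\delta)$. By $(\dagger)$ this
defines a partial function $m_p$ from $(\la\times\ka)^2$ to $\ka$, of size
less than $\ka$.

\medskip
\noindent{\em Claim.} If $p$ and $q$ are complete, and both $p\cup q$ and
$m_p\cup m_q$ are functions, then $p$ and $q$ have a common extension whose
domain contains no new point of $[\la]^2$.

\medskip
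Extend $p\cup q$ to a function $s$ satisfying (a), by giving distinct unused
values to the missing points. We show by induction on height that $s\in P$.
Let $i,j,\delta$ be as in $(\dagger)$ for $s$, and let
$\gamma\in A_i\cap A_j\cap\delta$. Both $s(i,\gamma)$ and $s(j,\gamma)$ are
defined, and we may suppose they are equal. Then none of the four points of
$\{i,j\}\times\{\gamma,\delta\}$ is new.

If $i,j\in I_p$, then by (a) all four points are in $\dom(p)$, and we use
$(\dagger)$ for $p$. The case $i,j\in I_q$ is the same. Otherwise, say,
$i\in I_p\setminus I_q$ and $j\in I_q\setminus I_p$. Then $p\res\delta$
decides $\dot H_i(\gamma,\delta)$ and $q\res\delta$ decides
$\dot H_j(\gamma,\delta)$. The two values are those of $m_p$ and $m_q$ at
the same argument, so they agree. This proves the Claim.

\medskip
By the $\Delta$-system lemma, among any $\ka^+$ complete conditions there
are $\ka^+$ which pairwise satisfy the hypothesis of the Claim. So $P$ is
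suitable.

Let $G$ be generic. The $m_p$, for complete $p\in G$, form a directed
family. Extend their union to a symmetric function
$M:(\la\times\ka)^2\to\ka$. Let $H:[\la]^2\to\ka$ be in the extension, and
fix a name for it. Maximal antichains deciding its values form a code $K_i$
in the ground model. A condition is a subset of $c$ iff it belongs to $G$.
So with $f(\xi)=(a_i(\xi),c(i,a_i(\xi)))$ we have
$$H(\{\xi,\zeta\})=H_i(a_i(\xi),a_i(\zeta))=M(f(\xi),f(\zeta))
\mbox{ for }\xi<\zeta.$$
Every function from $\la\times\la$ to $\ka$ has the form
$(\xi,\zeta)\mapsto H(\{2\xi,2\zeta+1\})$ for some such $H$. Identifying
$\la\times\ka$ with $\la$, we see that $M$ is universal.

Finally let $N(e)=c(e)$ if $c(e)<\om$, and $N(e)=0$ otherwise. Suppose $p$
forces that $\dot u_\xi:\om\to\la$, for $\xi<\ka^+$, are injections with
disjoint ranges. No $\om$-sequences are added, so we may fix the desired
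pattern in the ground model, and choose complete $p_\xi\le p$ forcing
$\dot u_\xi=u_\xi$. Let $Y_\xi$ be the union of the range of $u_\xi$ and all
the pairs in $\dom(p_\xi)\cap[\la]^2$.

Thin out so that the Claim applies to any two $p_\xi$, and the $Y_\xi$ form
a $\Delta$-system. The ranges of the $u_\xi$ are now pairwise disjoint, so
there are $\xi<\zeta$ for which both ranges miss the root. No pair
$\{u_\xi(m),u_\zeta(n)\}$ is in the domain of $p_\xi$ or of $p_\zeta$. By
the Claim and (3), a common extension gives these pairs the desired colours.
So $N$ is $\ka^+$-strong.
\qed

Theorem \ref{ccc} needs $\la$ colours rather than $\ka$. We recover them
from the previous model.

\begin{lemma}\label{recover}
Suppose $\la^\ka=\la$ and there is a universal function on $\la$. If a
$\ka^+$-cc extension has a universal $M:\la\times\la\to\ka$, then it has a
universal function on $\la$.
\end{lemma}
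\proof
In the ground model fix a universal $F_0:\la\times\la\to{}^\ka\la$ and a
pairing function on $\la$. In the extension put
$$F(\langle u,u'\rangle,\langle v,v'\rangle)=F_0(u,v)(M(u',v')).$$
Let $H:\la\times\la\to\la$. By the chain condition there is a ground model
$H_0:\la\times\la\to{}^\ka\la$ such that $H(\xi,\zeta)$ is always in the
range of $H_0(\xi,\zeta)$. So $H(\xi,\zeta)=H_0(\xi,\zeta)(H_1(\xi,\zeta))$
for some $H_1:\la\times\la\to\ka$. Represent $H_0$ by $F_0$ and $H_1$ by
$M$, and pair the resulting maps.
\qed

\noindent Proof of Theorem \ref{main}

\noindent
First add $\theta$ Cohen subsets of $\la$, using conditions of size less
than $\la$. This preserves cofinalities, adds no sequences of length less
than $\la$, and gives $\la^{<\la}=\la$ and $2^\la=\theta^\la=\theta$. So
there is a universal function on $\la$, and the branches of the tree
$2^{<\la}$ witness ${\rm A}(\la)$.

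Suppose $n>0$. Let $\nu$ run down through the cardinals
$\ka^{+(n-1)},\dots,\ka^+,\ka$. At the start of step $\nu$ we have
${\rm A}(\nu^+)$ and a universal function on $\la$, and no sequences of
length $\nu$ have been added to the original model. So $\nu^{<\nu}=\nu$ and
$\la^\nu=\la$. Force with the posets of Lemmas \ref{thin} and \ref{colours}
in turn, with $\nu$ in place of $\ka$. This two-step iteration is
$\nu^+$-cc and adds no sequences of length less than $\nu$. Afterwards we
have ${\rm A}(\nu)$, a $\nu^+$-strong colouring and, by Lemma \ref{recover},
a universal function on $\la$.

After the last step put $\tau=\ka$. By ${\rm A}(\ka)$ and Hausdorff's
formula,
$$\theta\le\la^\ka=\la\cdot2^\ka\le\theta^\la=\theta.$$
Hence $2^\ka=\theta$.

If $n=0$, so that $\ka=\la$, put $\tau=\om_1$ and force instead with the
countable partial functions from $[\la]^2$ to $\om$. This poset is countably
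closed and $\om_2$-cc, and has size $\la\ge\om_2$. So it preserves
cofinalities, $\la^{<\la}=\la$ and $2^\la=\theta$, and there is still a
universal function on $\la$. The generic colouring is $\om_2$-strong, by the
$\Delta$-system argument which ends the proof of Lemma \ref{colours}.

In both cases the hypotheses of Theorem \ref{ccc} now hold, along with
$\la^{<\ka}=\la$ and $2^\ka=\theta$. Force with the poset of that theorem.
It is ccc of size $\la$ and makes $\cc=\la$, so counting names gives
$2^{<\ka}=\la$ and $2^\ka=\theta$. The class $\Gamma$ contains a universal
set. The class $\Delta(\Gamma)$ contains none, because $\tau^+\le\cc$ and
the order of $\tau^+$ reduces to no set in it. The correspondence between
universal sets and universal functions in section \ref{borel} completes the
proof.
\qed

\begin{ques}
Can there be a Borel universal function with $2^{<\cc}>\cc$ when $\cc$ is
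weakly inaccessible, or the successor of a singular cardinal? Can there be
one with $\aleph_\om<\cc<2^{\om_1}$?
\end{ques}

\end{document}
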